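\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\hh}{\mathfrak h}
\newcommand{\nn}{\mathfrak n}
\newcommand{\cc}{\mathfrak c}
\newcommand{\fa}{\mathfrak a}
\newcommand{\GG}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\A}{\mathcal A}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\der}{\partial}
\newcommand{\ii}{\mathbf i}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title{Selberg integrals of multiplicity greater than one}
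\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a converse to the Mukhin--Varchenko principle for all simple Lie algebras. If a weight of a finite-dimensional irreducible module has multiplicity greater than one, then for generic $\kappa$ its Selberg integrals cannot all be expressed algebraically through gamma functions. For a generic highest weight no nonzero Selberg integral can be so expressed, and the corresponding $\F_p$-integrals are not products of factorials.
\end{abstract}

\maketitle

{\small\noindent
{\it Key words\/}: Selberg integral, KZ equations, connection matrix, Casimir operators, $\F_p$-integral

\noindent
{\it 2020 Mathematics Subject Classification\/}: 33C70 (17B10, 12H10, 13A35)\par}

{\small\tableofcontents\par}

\section{Introduction}

Selberg's integral \cite{Se},
\begin{multline*}
\int_{[0,1]^k}\ \prod_{j<l}|t_j-t_l|^{2c}\prod_{j=1}^k t_j^{a-1}(1-t_j)^{b-1}\,dt\\
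=\prod_{j=1}^k\frac{\Gamma(1+jc)}{\Gamma(1+c)}\,
\frac{\Gamma(a+(j-1)c)\,\Gamma(b+(j-1)c)}{\Gamma(a+b+(k+j-2)c)}\,,
\end{multline*}
is the $\mathfrak{sl}_2$ case of a family of integrals attached to simple Lie algebras. These integrals appear in the solutions of the Knizhnik--Zamolodchikov (KZ) equations with values in a tensor product of two highest weight modules, see \cite{SV1,V}. It is natural to ask which of them can be evaluated in closed form.

Mukhin and Varchenko \cite{MV} conjectured a sufficient condition: the integral should be a product of gamma functions whenever the corresponding space of singular vectors is one-dimensional. This principle produced the formulas of \cite{TV2,MT,Wa}, see the survey \cite{FW}. Rim\'anyi and Varchenko applied it to the polynomial solutions of the KZ equations modulo $p$ from \cite{SV2}, and found the $\F_p$-Selberg integral formulas \cite{RV1,RV2}.

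We show that the condition is necessary. We consider the tensor product of a Verma module, whose highest weight is a variable, with a finite-dimensional irreducible module $L$. Its spaces of singular vectors are isomorphic to the weight spaces $L[\nu]$. If $N=\dim L[\nu]\geq2$, then for generic values of the parameter $\kappa$ of the KZ equations at least one of the Selberg integrals is transcendental over the field generated by all products of gamma functions and periodic functions, see Theorem \ref{main}. There is no restriction on the Lie algebra, the module, or the weight.

More is true when the highest weight of $L$ lies outside a hypersurface. Then every nonzero Selberg integral is transcendental over that field, and the hypergeometric solutions contain $N^2-1$ algebraically independent functions, see Theorem \ref{generic}. In this case there is no $\F_p$-Selberg formula either, see Theorem \ref{modp}.

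The closest earlier result known to us is that of Wimp \cite{Wi}: the general series ${}_3F_2(1)$ cannot be represented by gamma functions. That series is a double integral of the kind considered here, with all five exponents free.

Our proof compares the contours based at $0$ with the contours based at $\infty$. They are related by a connection matrix in the sense of Birkhoff. The idea that values of such a matrix produce elements of a Galois group is taken from \cite{E,PS}. We show that the first order term of our matrix in $1/\kappa$ is a combination of the Casimir operators $f_\al e_\al$, as the theory of dynamical difference equations \cite{TV1,EV} suggests. Millson and Toledano Laredo \cite{MTL} proved that these operators act irreducibly on weight spaces for $\mathfrak{sl}_3$, but not in general. We prove that they never commute if $N\geq2$, using a theorem of Feigin, Frenkel and Rybnikov \cite{FFR}.

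Section \ref{s2} contains the facts that we quote, and Section \ref{s3} defines the integrals. In Section \ref{s4} we state the two theorems over $\C$ and prove the first. The second is proved in Section \ref{s5}. Section \ref{s6} treats $\F_p$-integrals.

\section{Preliminary remarks}\label{s2}

\subsection{Notation}
We write $\ii=\sqrt{-1}$. Let $\g=\nn_-\oplus\hh\oplus\nn_+$ be a complex simple Lie algebra with simple roots $\al_1,\dots,\al_r$. We identify $\hh$ with $\hh^*$ by the invariant form for which short roots have square length $2$. The letter $\al$ always denotes a positive root. Choose root vectors $e_\al\in\nn_+$, $f_\al\in\nn_-$ with $(e_\al,f_\al)=1$. Put $e_i=e_{\al_i}$, $f_i=f_{\al_i}$, $f=\sum_i f_i$.

Let $L$ be the irreducible module with highest weight $\la\in\hh^*$, highest vector $v$, and Shapovalov form $\langle\,,\rangle$. Fix a weight $\nu$ of $L$ and put
\[
\beta=\la-\nu=\sum_i k_i\al_i,\qquad k=\sum_ik_i,\qquad N=\dim L[\nu].
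\]
The {\it Casimir operators} $C_\al=f_\al e_\al$ act on $L[\nu]$ and are symmetric for the Shapovalov form. Let $\cc\subset\operatorname{End}L[\nu]$ be the Lie algebra they generate. Kostant's partition function is denoted by $P$.

\subsection{Carlson's theorem}
Call a function $F(a_1,\dots,a_r)$ {\it tame} if it is holomorphic in some domain $\{\operatorname{Re}a_i>R \text{ for all } i\}$ and is $O(e^{\delta|a|})$ there for every $\delta>0$. Tame functions form a ring. By Carlson's theorem \cite[\S5.81]{Ti}, applied to each variable, a tame function vanishing on a set $a^0+M\Z_{\geq0}^r$, $M\geq1$, is zero.

\begin{lem}\label{carl}
{\rm(i)} Let $x_i(a)=c_ie^{2\pi\ii a_i}$ with $c_i\in\C^\times$. Let $F(a,x)$ be a polynomial in $x$ with tame coefficients. If $F(a,x(a))=0$, then $F=0$.

{\rm(ii)} A ratio of tame functions with period $M\geq1$ in each variable is constant.
\end{lem}

\begin{proof}
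In (i), the function $F(a,x(a^0))$ vanishes on $a^0+\Z^r_{\geq0}$, and $x(a^0)$ is an arbitrary point of $(\C^\times)^r$. In (ii), let $c$ be the value of $F_1/F_2$ at a generic point $a^0$. Then $F_1-cF_2$ vanishes on $a^0+M\Z_{\geq0}^r$.
\end{proof}

\subsection{Shift of argument algebras}

\begin{thm}[\cite{Ry,FFT,FFR}]\label{ffr}
There are commutative subalgebras $\A_\chi\subset U(\g)$, $\chi\in\g$, spanned by the values at $\chi$ of a fixed set of polynomial maps $\g\to U(\g)$, with the following properties.
\begin{itemize}
\item[(i)] $\Ad_g\A_\chi=\A_{\Ad_g\chi}$ for $g$ in the adjoint group.
\item[(ii)] For regular $\chi\in\hh$, the algebra $\A_\chi$ contains $\hh$ and the elements
\[
\Omega(\xi,\chi)=\sum_\al\frac{\al(\xi)}{\al(\chi)}\,C_\al,\qquad \xi\in\hh.
\]
\item[(iii)] If $L$ is finite-dimensional, then $\A_{-f}\,v=L$.\qed
\end{itemize}
\end{thm}

Part (iii) is \cite[Theorem B]{FFR}, whose proof shows that $v$ is a cyclic vector.

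\subsection{Root strings}
Let $L$ be finite-dimensional. Decompose it into isotypic components for $\hh+\C e_\al+\C f_\al$. Let $L[\nu]_{\al,\ep}$ be the part of $L[\nu]$ lying in the component with highest weight $\nu+\ep\al$. These subspaces are the eigenspaces of $C_\al$, and the eigenvalue determines $\ep$.

\begin{lem}\label{strings}
If $N\geq2$, then $\sum_{\al}\sum_\ep\ep\,\dim L[\nu]_{\al,\ep}<Nk$.
\end{lem}

\begin{proof}
The difference of the two sides equals
\[
\sum_{\al,\ep}\Big(\ep+\tfrac12(\nu,\al^\vee)\Big)\dim L[\nu]_{\al,\ep}-N(\la,\rho^\vee).
\]
The coefficient $\ep+\frac12(\nu,\al^\vee)$ is the spin of the isotypic component. Hence this expression depends only on the Weyl group orbit of $\nu$, and we may assume that $\nu$ is dominant. Then the left-hand side is $\sum_\al\sum_{j\geq1}\dim L[\nu+j\al]$.

Define $P_z$ by $\prod_\al(1-ze^\al)^{-1}=\sum_\gamma P_z(\gamma)e^\gamma$. Lusztig's polynomial
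\[
m(z)=\sum_w\operatorname{sgn}(w)\,P_z\big(w(\la+\rho)-\nu-\rho\big)
\]
is monic of degree $k$, satisfies $m(1)=N$, and has nonnegative coefficients \cite{L1,Ka}. So $m'(1)<Nk$. The derivative of $P_z(\gamma)$ at $z=1$ is $\sum_\al\sum_{j\geq1}P(\gamma-j\al)$. By Kostant's multiplicity formula, $m'(1)=\sum_\al\sum_{j\geq1}\dim L[\nu+j\al]$.
\end{proof}

\section{Selberg integrals}\label{s3}

\subsection{Definition}
Let $T$ be the span of the words $u=f_{i_k}\cdots f_{i_1}$ in free letters $f_i$, where $f_i$ occurs $k_i$ times. Let $\pr:T\to L[\nu]$ be the surjection $u\mapsto uv$. Given a word $u$, we assign the color $i_j$ to the variable $t_j$ and define the {\it master function}
\[
\Phi=\prod_{j=1}^k t_j^{a_{i_j}}(t_j-1)^{-h(\la,\al_{i_j})}\prod_{j<l}(t_l-t_j)^{h(\al_{i_j},\al_{i_l})}.
\]
Here $h=1/\kappa$, and $a=(a_1,\dots,a_r)$ is a variable. In the KZ equations $a_i=-h(\mu,\al_i)$, where $\mu$ is the highest weight of the Verma module.

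An {\it insertion} is a rational function $F(t)$, symmetric in the variables of each color, with poles only on the hyperplanes $t_j=0$, $t_j=1$, $t_j=t_l$. It may be vector-valued. The main examples are $F=1$ and the {\it weight function}
\[
\omega=\sum_{\sigma\in S_k}\frac{f_{i_{\sigma(k)}}\cdots f_{i_{\sigma(1)}}v}
{(t_{\sigma(1)}-1)(t_{\sigma(2)}-t_{\sigma(1)})\cdots(t_{\sigma(k)}-t_{\sigma(k-1)})}\,.
\]

Choose $0<\delta_1<\dots<\delta_k<\pi$. Let $\gamma_j$ be the positively oriented boundary of the sector $\{|t|\leq e^{\delta_j},\ |\arg t|\leq\delta_j\}$. These are nested loops around $1$ based at $0$, as in \cite{Fe,V}. Put
\[
S_u(F)=\int_{\gamma_1\times\dots\times\gamma_k}F\,\Phi\;dt_1\dots dt_k,
\]
where all factors of $\Phi$ have argument $0$ at the point $t_j=e^{\delta_j}$. We extend $u\mapsto S_u(F)$ to a linear function $S(F)$ on $T$.

We call the functions $S_u(1)$ the {\it Selberg integrals} of the pair $(L,\nu)$. The vector $S_u(\omega)\in L[\nu]$ is the component along the highest vector of the Verma module of a hypergeometric solution of the KZ equations at $(z_1,z_2)=(0,1)$, see \cite{SV1}. For generic $a$ our contours give all twisted cycles, see the proof of Lemma \ref{derham}.

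On the contours we have $|t_l-t_j|\geq\mathrm{const}\cdot\max(|t_j|,|t_l|)$. Hence the integrals converge when all $\operatorname{Re}a_i$ are large, and they do not depend on the $\delta_j$. Since the $\delta_j$ can be taken arbitrarily small, {\it the functions $S_u(F)$ are tame}.

The integrals continue meromorphically to all $(a,h,\la)$. Indeed, order the variables near $0$ by modulus and use consecutive ratios as coordinates. The integrand becomes a product of powers of the coordinates and a smooth function. Each exponent involves $a$, so the continuation can be restricted to any fixed $h$ and $\la$.

Let $\tau_i$ be the shift $a_i\mapsto a_i+1$, and let $t^{(i)}$ be the product of the variables of color $i$. Then
\begin{equation}\label{shift}
\tau_iS_u(F)=S_u(t^{(i)}F).
\end{equation}

\subsection{Gamma products}
A {\it gamma product} is a nonzero meromorphic function $g(a)$ on $\C^r$ such that, for some $M\geq1$, all ratios $\tau_i^M(g)/g$ are rational. Gamma products form a group. It contains the rational functions, the periodic functions, the exponentials of linear forms, and the functions $\Gamma(\sum_i m_ia_i+c)$ with $m_i\in\Q$, $c\in\C$. Let $\GG$ be the field generated by all gamma products.

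\subsection{The limit $h\to0$}
For a polynomial insertion $F$ and a word $w$, let $I_w(F)$ be the integral of $F\Phi$ over $1>t_1>\dots>t_k>0$. Here the colors are given by $w$, and the linear factors of $\Phi$ are replaced by their absolute values. Put
\[
y_F=\sum_wI_w(F)\big|_{h=0}\,wv\ \in L[\nu].
\]

\begin{lem}\label{limits}
Let all $a_i$ be real and large.
\begin{itemize}
\item[(i)] At $h=0$ we have $S_u(\omega)=(2\pi\ii)^k\,uv$.
\item[(ii)] For polynomial $F$ we have $\lim_{h\to0}h^{-k}S_u(F)=(2\pi\ii)^k\langle uv,y_F\rangle$.
\item[(iii)] Every vector of $L[\nu]$ has the form $y_F$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The only pole in $t_1$ inside $\gamma_1$ is $t_1=1$. The residue of $\omega$ there is the weight function of the remaining variables with $v$ replaced by $f_{i_1}v$. Now repeat with $t_2,t_3,\dots$.

(ii) For small $h$ the singularities of $\Phi$ are integrable, and we may flatten the loops onto $[0,1]$. For $j<l$, the argument of $t_l-t_j$ becomes $0$ if $t_l>t_j$. If $t_l<t_j$, it becomes $\pi$ or $-\pi$, according as $t_l$ is on the upper or lower side of the interval. Summing over the sides gives $S_u(F)=\sum_wG(u,w)I_w(F)$, where for $w=f_{w_k}\cdots f_{w_1}$
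\begin{equation}\label{shap}
G(u,w)=\sum_{\sigma}\prod_{l=1}^k2\ii\,\sin\pi h\Big(\al_{i_l},\ \la-\!\!\sum_{j<l,\ \sigma(j)<\sigma(l)}\!\!\al_{i_j}\Big).
\end{equation}
The sum is over the permutations with $w_{\sigma(l)}=i_l$ for all $l$. If each $2\ii\sin\pi hn$ is replaced by $n$, this is the expansion of $\langle v,e_{i_1}\cdots e_{i_k}wv\rangle=\langle uv,wv\rangle$.

(iii) Different words correspond to disjoint open subsets of the quotient of $[0,1]^k$ by the color-preserving permutations. By the Stone--Weierstrass theorem, the functionals $I_w|_{h=0}$ are linearly independent.
\end{proof}

For fixed $h$, let $V$ be the quotient of $T$ by the subspace of those $u$ for which $S_u(F)$ vanishes identically for all polynomial $F$.

\begin{lem}\label{rank}
Assume that $L$ is finite-dimensional or that $N=P(\beta)$. Then $\dim V\leq N$ for all $h$ outside a discrete set.
\end{lem}

\begin{proof}
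Up to a scalar, \eqref{shap} is the Shapovalov form of the quantum group with parameter $e^{\pi\ii h}$ and highest weight $\la$, cf.\ \cite{V}. For generic $h$ its rank is at most $P(\beta)$, and it equals $N$ if $\la$ is dominant integral \cite[Chapter 33]{L2}. Choose a basis $u(h)$ of its generic kernel consisting of entire functions of $h$. The identities $S_{u(h)}(F)=0$ hold for small $h$, hence for all $h$.
\end{proof}

\section{Converse to the Mukhin--Varchenko principle}\label{s4}

\subsection{Main theorems}
In both theorems $\la$ and $h$ are fixed and the integrals are functions of $a$. Discrete sets are understood to be closed in $\C$.

\begin{thm}\label{main}
Let $L$ be a finite-dimensional irreducible module over a simple Lie algebra, and let $\dim L[\nu]\geq2$. Then the following holds for all $h$ outside a discrete subset of $\C$.
\begin{itemize}
\item[(i)] At least one of the Selberg integrals $S_u(1)$ is transcendental over $\GG$.
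\item[(ii)] The coordinates of the hypergeometric solutions $S_u(\omega)$ have transcendence degree at least $\dim[\cc,\cc]>0$ over $\GG$.
\end{itemize}
\end{thm}

\begin{thm}\label{generic}
Let $r\geq2$, and fix $\beta$ with all $k_i>0$. There is a nonzero polynomial $D$ on $\hh^*$ with the following property. If $D(\la)\neq0$, then $N=P(\beta)\geq2$, and for all $h$ outside a discrete subset of $\C$:
\begin{itemize}
\item[(i)] for every polynomial insertion $F$ and all $c_u\in\GG$, the function $\sum_uc_uS_u(F)$ is either zero or transcendental over $\GG$;
\item[(ii)] the coordinates of the vectors $S_u(\omega)$ have transcendence degree at least $N^2-1$ over $\GG$.
\end{itemize}
\end{thm}

Theorem \ref{main} is proved in Sections \ref{s42}--\ref{s45}, and Theorem \ref{generic} in Section \ref{s5}.

\begin{example}
Let $L$ be the adjoint module of $\mathfrak{sl}_3$ and $\nu=0$. The Selberg integrals are combinations of the integrals of
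\[
t_1^{a_1}t_2^{a_2}\,\big((1-t_1)(1-t_2)|t_1-t_2|\big)^{-h}
\]
over the two halves of the unit square. Although three exponents coincide, for generic $h$ these two integrals are not both algebraic over $\GG$.
\end{example}

\begin{rem}
The theorems apply to all sufficiently large $|\kappa|$, rational or not. We do not determine the exceptional values of $h$. We also make no claim about the case in which both highest weights are fixed and only $\kappa$ varies.
\end{rem}

\begin{rem}
The hypothesis $N\geq2$ is sharp. If $N=1$, then Lemmas \ref{rank} and \ref{derham} show that $S(t^{(i)})$ is a rational multiple of $S(1)$ for generic $h$. By \eqref{shift}, every nonzero $S_u(1)$ is then a gamma product. The weights of multiplicity one are listed in \cite{BZ}.
\end{rem}

\subsection{Connection matrix}\label{s42}
Let $\gamma_j^*$ be the positively oriented boundary of $\{|t|\geq e^{-\delta_j},\ |\arg t|\leq\delta_j\}$. Define $S^*_u(F)$ like $S_u(F)$, with contours $\gamma_j^*$ and with factors $1-t_j$, $t_j-t_l$ in place of $t_j-1$, $t_l-t_j$. All factors have argument $0$ at $t_j=e^{-\delta_j}$. These integrals are tame functions of $-a$ and continue meromorphically as before.

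A {\it marked word} is a word in the letters $f_i$ with one extra letter $\bullet$. Let $x=(x_1,\dots,x_r)$. Consider the span of the marked words in which $f_i$ occurs $k_i$ times, modulo the relations
\begin{equation}\label{cyc}
Xf_i=x_i\,f_iX.
\end{equation}
The classes of the elements $w\bullet$ form a basis, so we identify this quotient with $T$. For $u=f_{i_k}\cdots f_{i_1}$ put
\[
q=e^{\pi\ii h/2},\qquad n_l=(\al_{i_l},\la-\al_{i_1}-\dots-\al_{i_{l-1}}),\qquad
D_l^\pm X=q^{\pm n_l}f_{i_l}X-q^{\mp n_l}Xf_{i_l},
\]
and let $\Lambda^\pm(u)$ be the class of $D_k^\pm\cdots D_1^\pm\bullet$. The operators $\Lambda^\pm\in\operatorname{End}T$ are polynomial in $x$. At $x=0$ they are diagonal and invertible. The {\it connection matrix} is
\[
B(x)=(\Lambda^+)^{-1}\Lambda^-.
\]

\begin{lem}\label{conn}
Let $h\neq0$ and $x_i(a)=\exp\big(2\pi\ii a_i+\pi\ii h(\al_i,\beta-\al_i-\la)\big)$. For every insertion $F$ we have $S^*(F)=S(F)\circ B(x(a))$.
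\end{lem}

\begin{proof}
Keep $F$ fixed and let $\la$ vary in the exponents. By analytic continuation we may assume that the $\operatorname{Re}a_i$ are large and the $\operatorname{Re}h(\la,\al_i)$ are much larger. Then the integrand decays at both $0$ and $\infty$.

To a marked word $X$ we attach an integral $R(X)$ over rays from $0$ to $\infty$. The letter $\bullet$ stands for the point $t_0=1$ with argument $0$. The arguments increase from left to right and lie in an interval of length less than $2\pi$. For two of the points $t_0,\dots,t_k$, say $s$ and $s'$ with arguments $\theta<\theta'$, we write the corresponding linear factor of $\Phi$ as $(s'-s)/\ii$. We give it the argument $(\theta+\theta')/2$ when $|s|=|s'|$.

Add $2\pi$ to the argument of the first ray. It becomes the last ray, and the argument of each factor $(s'-s)/\ii$ involving it increases by $\pi$. Hence $R(Xf_i)=x_i(a)R(f_iX)$, and $R$ is a linear function on $T$.

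Now move the circular arcs of the loops $\gamma_l$ to infinity. The loop $\gamma_l$ becomes its lower ray minus its upper ray. For $0\leq j<l$, the argument of $t_l-t_j$ differs from the one just chosen by $-\pi/2$ on the lower ray and by $\pi/2$ on the upper ray. The exponents of these factors add up to $-hn_l$. So $S(F)=R\circ\Lambda^+$.

Moving the arcs of the loops $\gamma_l^*$ to zero gives the same rays with the opposite differences of arguments. So $S^*(F)=R\circ\Lambda^-$.
\end{proof}

For $\al=\sum_i m_i\al_i$ write $x^\al=\prod_i x_i^{m_i}$.

\begin{lem}\label{first}
For generic $x$ we have $B(x)=1+hB_1(x)+O(h^2)$, where
\[
\pr\circ B_1(x)=-\pi\ii\sum_\al\frac{1+x^\al}{1-x^\al}\,C_\al\circ\pr.
\]
\end{lem}

\begin{proof}
Write $\{Y,X\}=YX+XY$. Then $D_l^\pm X=[f_{i_l},X]\pm\frac12\pi\ii hn_l\{f_{i_l},X\}+O(h^2)$. For words $u$ of any weight $-\gamma$ define $\iota$ and $\Theta$ by $\iota(1)=\bullet$, $\Theta(1)=0$, and
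\begin{equation}\label{rec}
\iota(f_iu)=[f_i,\iota(u)],\qquad
\Theta(f_iu)=[f_i,\Theta(u)]+(\al_i,\la-\gamma)\{f_i,\iota(u)\}.
\end{equation}
As operators on $T$, we have $B_1=-\pi\ii\,\iota^{-1}\Theta$.

Impose the Serre relations on both sides of $\bullet$, and regard $u$ as a vector of the Verma module $U(\nn_-)$ with highest weight $\la$. We claim that
\[
\Theta(u)=\sum_\al\{f_\al,\iota(e_\al u)\}.
\]
Indeed, the right-hand side satisfies \eqref{rec}, because invariance of the form gives
\[
\sum_\al f_\al\otimes[e_\al,f_i]=\sum_\al[f_i,f_\al]\otimes e_\al+f_i\otimes\al_i.
\]
Relations \eqref{cyc} imply $Xf_\al=x^\al f_\al X$, so $\{f_\al,X\}=\frac{1+x^\al}{1-x^\al}[f_\al,X]$. Therefore
\[
\Theta(u)=\iota\Big(\sum_\al\frac{1+x^\al}{1-x^\al}\,C_\al u\Big).
\]
The operator induced by $\iota$ on the weight space of $U(\nn_-)$ is the identity at $x=0$, so it is generically invertible. This proves the formula in the Verma module, hence in $L$.
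\end{proof}

\subsection{Algebraic relations}
Fix $h\neq0$. Let $H\subset GL(T)$ be the group generated by the operators $B(x)B(x')^{-1}$, where $x,x'$ run over the points at which $\Lambda^\pm$ are invertible. Let $H'$ be its commutator subgroup. Let $\LL$ be the field generated over $\C(a)$ by all $S_u(F)$.

\begin{lem}\label{action}
The formula $\theta(S_u(F))=S_{\theta u}(F)$, $\theta\in H$, defines an action of $H$ on $\LL$ by automorphisms over $\C(a)$. It commutes with the shifts $\tau_i$.
\end{lem}

\begin{proof}
Let $S=S(F)$ for a vector-valued insertion $F$. Suppose that $Q(S)=0$ for a polynomial $Q$ with coefficients in $\C[a]$. By Lemma \ref{conn}, $Q(S^*\circ B(x(a))^{-1})=0$. Clear denominators and apply Lemma \ref{carl}(i) in the variable $-a$. We get $Q(S^*\circ B(x')^{-1})=0$ for every constant $x'$, that is,
\[
Q\big(S\circ B(x(a))B(x')^{-1}\big)=0.
\]
By Lemma \ref{carl}(i) again, $x(a)$ may be replaced by any constant $x$. So $H$ preserves all relations. It commutes with the shifts by \eqref{shift}.
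\end{proof}

\begin{lem}\label{overG}
Let $Q$ be a polynomial with coefficients in $\GG$. If $Q(S(F))=0$, then $Q(S(F)\circ\theta)=0$ for all $\theta\in H'$.
\end{lem}

\begin{proof}
After clearing denominators, the relation reads $\sum_sp_sg_s=0$, where $p_s\in\LL$ and the $g_s$ are gamma products. The space of $\LL$-linear relations among the $g_s$ is spanned by relations of minimal support with one coefficient equal to $1$. It suffices to show that $H'$ fixes the coefficients of such a relation.

Take $M$ suitable for all $g_s$. Applying $\tau_i^M$ gives a relation with the same support, hence a proportional one. So $\tau_i^M(p_s)/p_s\in\C(a)$ for each nonzero $p_s$. By Lemma \ref{action}, the ratio $\theta(p_s)/p_s$ is periodic for $\theta\in H$. By Lemma \ref{carl}(ii) it is constant. Thus $H$ acts on $p_s$ by a character, and $H'$ fixes $p_s$.
\end{proof}

Let $\overline H$, $\overline{H'}$ be the Zariski closures. Dimensions of orbits are taken over the field of meromorphic functions of $a$.

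\begin{prop}\label{bound}
Let $F$ be an insertion with values in a finite-dimensional space $E$. Suppose that at some point $a$ with large real coordinates
\[
\lim_{h\to0}h^{-m}S(F)=\varphi\circ\pr,\qquad\varphi:L[\nu]\to E.
\]
Put $d=\dim\big(\varphi\circ[\cc,\cc]\big)$. Then for all $h$ outside a discrete set the $\overline{H'}$-orbit of $S(F)$ has dimension at least $d$, and the entries of $S(F)$ have transcendence degree at least $d$ over $\GG$.
\end{prop}

\begin{proof}
The operator $A(x)=h^{-1}\sum_ix_i\frac{\der B}{\der x_i}B^{-1}$ belongs to the Lie algebra of $\overline H$. For generic $x$ it is meromorphic in $h$ and regular at $h=0$. By Lemma \ref{first}, its value at $h=0$ induces on $L[\nu]$ the operator
\[
-2\pi\ii\sum_\al\frac{\operatorname{ht}(\al)\,x^\al}{(1-x^\al)^2}\,C_\al.
\]
The coefficients have different poles. So, as $x$ varies, these operators span the same space as the $C_\al$.

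Hence there are iterated commutators $Z_1,\dots,Z_d$ of length at least two in finitely many $A(x)$, such that the maps $h^{-m}S(F)\circ Z_s$ have linearly independent limits. Some $d\times d$ minor of the collection $S(F)\circ Z_s$ is then a nonzero meromorphic function of $(a,h)$. It is a nonzero function of $a$ for all $h$ outside a discrete set.

The $Z_s$ lie in the Lie algebra of $\overline{H'}=[\overline H,\overline H]$, which proves the first claim. By Lemma \ref{overG}, the variety defined by all relations of $S(F)$ over $\GG$ contains the orbit. This proves the second claim.
\end{proof}

\subsection{Casimir operators}
In this subsection $L$ is finite-dimensional. For regular $\chi\in\hh$ there is a unique $n(\chi)\in\exp\nn_-$ with $\Ad_{n(\chi)}(\chi-f)=\chi$. Let $y(\chi)$ be the component of $n(\chi)v$ in $L[\nu]$. This element and its expansion below are known, see \cite{BKK}.

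\begin{lem}\label{poles}
{\rm(i)} The function $y(\chi)$ is homogeneous of degree $-k$. It equals $y_1$ when $\al_i(\chi)=a_i+1$ for all $i$.

{\rm(ii)} Its poles lie on the root hyperplanes. Its component in $L[\nu]_{\al,\ep}$ has a pole of order at most $\ep$ along $\al(\chi)=0$.
\end{lem}

\begin{proof}
(i) Let $n_\gamma$ be the component of $n(\chi)$ of weight $-\gamma$ in the completion of $U(\nn_-)$. The defining equation says $\gamma(\chi)\,n_\gamma=\sum_in_{\gamma-\al_i}f_i$. Hence
\[
y(\chi)=\sum_w\ \prod_{j=1}^k\frac1{(\al_{w_j}+\dots+\al_{w_k})(\chi)}\ wv.
\]
The coefficient of $wv$ equals $I_w(1)|_{h=0}$.

(ii) One constructs $n(\chi)$ by removing the root components of $\chi-f$ in order of increasing height. Removing the $f_\gamma$-component requires division by $\gamma(\chi)$ only. If we skip the root $\al$, we obtain an element $n'$, regular at generic points of $\al(\chi)=0$, with $\Ad_{n'}(\chi-f)=\chi+cf_\al$. Then $n(\chi)=\exp(-cf_\al/\al(\chi))\,n'$. Only the powers $f_\al^j$ with $j\leq\ep$ contribute to $L[\nu]_{\al,\ep}$.
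\end{proof}

\begin{prop}\label{noncomm}
If $N\geq2$, then $[\cc,\cc]\,y(\chi)\neq0$ for generic $\chi$. In particular, the Casimir operators do not commute on $L[\nu]$.
\end{prop}

\begin{proof}
Suppose that $y(\chi)$ lies for all $\chi$ in the common kernel $K$ of $[\cc,\cc]$. The $C_\al$ preserve $K$, commute on it, and are diagonalizable. Write $K=\bigoplus_sK_s$ as the sum of joint eigenspaces, with $K_s\subset L[\nu]_{\al,\ep_\al(s)}$. Write $y=\sum_sy^s$ accordingly, and keep only those $s$ for which $y^s\not\equiv0$. By Lemma \ref{poles}, $y^s\prod_\al\al(\chi)^{\ep_\al(s)}$ is a nonzero polynomial of degree $\sum_\al\ep_\al(s)-k$. Therefore
\begin{equation}\label{ineq}
\sum_\al\ep_\al(s)\geq k.
\end{equation}

Being a cyclic vector is an open condition. By Theorem \ref{ffr}(iii), $\A_{\chi-f}v=L$ for generic $\chi\in\hh$. By part (i), $\A_\chi n(\chi)v=L$. Since $\A_\chi$ preserves weight spaces, $\A_\chi y(\chi)=L[\nu]$.

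The operator $\Omega=\Omega(\xi,\chi)$ acts on $K_s$ by a scalar $\Omega_s(\xi,\chi)$. The product $\prod_s(\Omega-\Omega_s)$ kills $y(\chi)$ and commutes with $\A_\chi$, so it kills $L[\nu]$. Hence the characteristic polynomial of $\Omega$ on $L[\nu]$ is $\prod_s(z-\Omega_s)^{N_s}$, identically in $\xi$ and $\chi$, for some $N_s\geq0$ with $\sum_s N_s=N$.

Multiply $\Omega$ by $\al(\chi)/\al(\xi)$ and let $\chi$ tend to a generic point of $\al(\chi)=0$. The limit is $C_\al$. So the spectrum of $C_\al$ on $L[\nu]$ consists of its eigenvalues on the $K_s$, taken with multiplicities $N_s$. By \eqref{ineq},
\[
\sum_{\al,\ep}\ep\,\dim L[\nu]_{\al,\ep}=\sum_sN_s\sum_\al\ep_\al(s)\geq Nk.
\]
This contradicts Lemma \ref{strings}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{s45}
By Proposition \ref{noncomm} and Lemma \ref{poles}(i), we can choose $a$ with large real coordinates such that $[\cc,\cc]\,y_1\neq0$. By Lemma \ref{limits}(ii), Proposition \ref{bound} applies to $F=1$ with $\varphi=(2\pi\ii)^k\langle\,\cdot\,,y_1\rangle$. The Shapovalov form is nondegenerate and $[\cc,\cc]$ is closed under transposition, so $d\geq1$. This proves (i).

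By Lemma \ref{limits}(i), Proposition \ref{bound} applies to $F=\omega$ with $\varphi$ a nonzero scalar. This proves (ii).\qed

\section{Generic highest weights}\label{s5}

In this section $r\geq2$ and all $k_i>0$.

\subsection{A combinatorial lemma}
Let $\mathcal P$ be the span of the monomials $z^m=\prod_\al z_\al^{m_\al}$ with $\sum_\al m_\al\al=\beta$. We think of $m$ as a partition of $\beta$ into positive roots. For each triple of positive roots with $\gamma=\al+\al'$ consider the operators
\[
X=z_\al z_{\al'}\der_\gamma,\qquad X^\dagger=z_\gamma\der_\al\der_{\al'},
\]
where $\der_\al=\der/\der z_\al$.

\begin{lem}\label{cubic}
The Lie algebra $\fa$ generated by all $X$, $X^\dagger$ contains $\mathfrak{sl}(\mathcal P)$.
\end{lem}

\begin{proof}
The algebra $\fa$ is closed under the adjoint $\dagger$ exchanging $z_\al$ and $\der_\al$. It also contains the eigencomponents of its elements under the adjoint action of its diagonal elements.

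{\it Step 1: one matrix unit.} For adjacent nodes $i,j$ of the Dynkin diagram, let $X_{ij}$ be the operator $X$ for $\al_i,\al_j$ and $\gamma=\al_i+\al_j$. For a set $J$ of nodes, let $\Pi_J$ be the diagonal projector onto the monomials with $m_{\al_j}=k_j$ for all $j\in J$.

The operator $[X_{ij}^\dagger,X_{ij}]$ is diagonal with entries $m_\gamma(m_{\al_i}+m_{\al_j}+1)-m_{\al_i}m_{\al_j}$. Its adjoint action multiplies the entry of $X_{ij}$ with target $z^m$ by $2(m_\gamma-m_{\al_i}-m_{\al_j})+2$. This equals $2-2k_i-2k_j$ exactly on the image of $\Pi_{\{i,j\}}$. So for any diagonal projector $\Pi$,
\begin{equation}\label{proj}
\Pi X_{ij}\in\fa\quad\Longrightarrow\quad\Pi_{\{i,j\}}\Pi X_{ij}\in\fa.
\end{equation}
In particular, $\Pi_{\{i,j\}}X_{ij}\in\fa$.

Suppose that $Y=\Pi_JX_{ij}\in\fa$ with $i,j\in J$. Then $[Y,Y^\dagger]=k_ik_j(\Pi_J-\Pi')$, where $\Pi'$ is the diagonal projector onto the image of $Y^\dagger$. Let $l\notin J$ be adjacent to $j'\in J$. No monomial in the image of $\Pi_J$ or $\Pi'$ has a part $\al_{j'}+\al_l$, so $X_{j'l}$ kills both images. Hence $\Pi_JX_{j'l}$ is an eigencomponent of $X_{j'l}$ for $\Pi_J-\Pi'$. By \eqref{proj}, $\Pi_{J\cup\{l\}}X_{j'l}\in\fa$.

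By induction we reach the set of all nodes. Thus $\fa$ contains matrix units $E_{m^0,m^1}$ and $E_{m^1,m^0}$. Here $m^0$ is the partition into simple roots, and $m^1$ is obtained from it by merging two parts.

{\it Step 2: all matrix units.} Let $\mathcal C$ consist of $m^0$ and all $m$ with $E_{m,m^0}\in\fa$. Then $\fa$ contains the special linear algebra of the span of $\mathcal C$. Suppose that some partition is not in $\mathcal C$, and take such a partition $m''$ with the most parts. Splitting one of its nonsimple parts gives $m\in\mathcal C$ and an operator $X^\dagger$ sending $z^m$ to a nonzero multiple of $z^{m''}$.

Put $m'=m^0$ if $m\neq m^0$, and $m'=m^1$ otherwise. Then $z^{m'}$ is not in the image of $X^\dagger$. This is clear for $m^0$. For $m^1$ the only possible preimage is $m^0=m$, which goes to $m''$. So the eigencomponent of $X^\dagger$ with eigenvalue $-1$ for $E_{m,m}-E_{m',m'}$ is a nonzero multiple of $E_{m'',m}$. Hence $m''\in\mathcal C$, a contradiction.
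\end{proof}

\begin{prop}\label{sl}
There is a nonzero polynomial $D$ such that $D(\la)\neq0$ implies $N=P(\beta)$ and $[\cc,\cc]=\mathfrak{sl}(L[\nu])$.
\end{prop}

\begin{proof}
Consider the Verma module with highest weight $\la=\rho/\eta^2$. Identify its ordered basis vectors $\prod_\al(\eta f_\al)^{m_\al}v$ with $z^m$. By the commutation relations, the matrices of $\eta f_\al$ and $\eta e_\al$ are polynomial in $\eta$. Their values at $\eta=0$ are $z_\al$ and $(\rho,\al)\der_\al$. So $\eta^2C_\al$ tends to $(\rho,\al)z_\al\der_\al$.

Let $\al+\al'$ be a root. We have
\[
[C_\al,C_{\al'}]=f_\al f_{\al'}[e_\al,e_{\al'}]+[f_\al,f_{\al'}]e_{\al'}e_\al
+f_\al[e_\al,f_{\al'}]e_{\al'}+f_{\al'}[f_\al,e_{\al'}]e_\al.
\]
After multiplication by $\eta^3$, the first two terms tend to nonzero multiples of $X$ and $X^\dagger$. The nonzero limits of the four terms have different weights for the operators $z_\gamma\der_\gamma$. So the limits of $\eta^2C_\al$ and $\eta^3[C_\al,C_{\al'}]$ generate a Lie algebra containing $\fa$.

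By Lemma \ref{cubic}, some $P(\beta)^2-1$ iterated commutators of the $C_\al$ are linearly independent for small $\eta\ne0$. Their matrix entries in the usual PBW basis are polynomials in $\la$. Let $D$ be the product of a nonzero maximal minor of this collection and the Shapovalov determinant in weight $\la-\beta$.
\end{proof}

\subsection{Proof of Theorem \ref{generic}}\label{s52}
Part (ii) follows from Propositions \ref{bound} and \ref{sl} with $F=\omega$.

By Lemma \ref{limits}(ii),(iii), there is a polynomial insertion with values in $\C^N$ for which $\varphi$ is invertible. By Proposition \ref{bound}, the corresponding orbit has dimension at least $N^2-1$. The group $H$ acts on $V$ by Lemma \ref{action}, and $\dim V\leq N$ by Lemma \ref{rank}. The orbit depends only on the image of $\overline{H'}$ in $SL(V)$. Therefore, for $h$ outside a discrete set,
\begin{equation}\label{dense}
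\dim V=N\quad\text{and the image of $H'$ is Zariski dense in $SL(V)$.}
\end{equation}

Let $c=\sum_u c_uu$. Suppose that $S(F)(c)$ is nonzero and algebraic over $\GG$. By Lemma \ref{overG}, $S(F)(\theta c)$ takes finitely many values for $\theta\in H'$, hence for $\theta\in SL(V)$. But a nonzero matrix coefficient of the standard representation of $SL_N$, $N\geq2$, is not constant. This proves (i).\qed

\section{$\F_p$-Selberg integrals}\label{s6}

\subsection{Absence of product formulas}
Let $\la$ be integral, and fix the colors of $t_1,\dots,t_k$. Let $p$ be a prime, $c\in\F_p$, and $a\in\Z_{\geq0}^r$. Put $h=c$ in the master function, and lift the exponents of $t_j-1$ and $t_l-t_j$ to nonnegative integers independent of $a$. We obtain a polynomial $\Phi_p$ over $\F_p$. Following \cite{SV2,RV1}, its {\it $\F_p$-integral} over the cycle $[m_1,\dots,m_k]_p$ is the coefficient $S_p(a)$ of $\prod_jt_j^{m_jp-1}$.

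We say that $S_p$ is a {\it product of degree $d$} on a cube in $\Z^r_{\geq0}$ if it has no zeros there and each ratio $\tau_i(S_p)/S_p$ is given there by a quotient of nonvanishing polynomials of degree at most $d$. Alternating products of factorials of linear forms with values in $[0,p-1]$ have this property, with $d$ independent of $p$. The formula of \cite[Theorem 4.1]{RV1} is of this kind.

\begin{thm}\label{modp}
In the setting of Theorem \ref{generic}, let $\la$ be integral and $D(\la)\neq0$. For every $d$ there is $M$ with the following property. If $p>M$, then for all but at most $M$ values of $c\in\F_p$, no integral $S_p$, for any lifts and any cycle, is a product of degree $d$ on a cube with side $M$.
\end{thm}

\subsection{Twisted cohomology}
Let $Y$ be the complement to the hyperplanes $t_j=0$, $t_j=1$, $t_j=t_l$. For a field $K$ containing $h$ and the $a_i$, put
\[
\mathcal H_K=K[Y]\Big/\sum_j\Big(\frac{\der}{\der t_j}+\frac{\der\log\Phi}{\der t_j}\Big)K[Y].
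\]
For fixed $h\in\C$, the shifts act on $\mathcal H_{\C(a)}$ by $F\mapsto t^{(i)}\tau_i(F)$. The covector $S(F)$ depends only on the class of $F$.

\begin{lem}\label{derham}
If insertions $F_1,\dots,F_n$ are linearly independent in $\mathcal H_{\C(a)}$, then $S(F_1),\dots,S(F_n)$ are linearly independent over the field of meromorphic functions.
\end{lem}

\begin{proof}
For $a$ outside countably many hypersurfaces, the classes remain independent in the twisted cohomology $H^k(Y)$. The cohomology of an essential arrangement complement is concentrated in the top degree if the weights of all edges in the hyperplane at infinity are nonintegral \cite{CDO}. This holds for generic $a$. So $\dim H^k(Y)=k!$, the absolute value of the Euler characteristic of $Y$.

There are $k!$ ways to assign the variables to the loops $\gamma_j$. For generic $a$, each product of loops can be regularized near $0$ to a compact twisted cycle with the same integrals \cite{AK}. It meets exactly one of the $k!$ real chambers $1<t_{\sigma(1)}<\dots<t_{\sigma(k)}$, transversally and in one point, and different products meet different chambers. Hence these cycles form a basis of the dual of $H^k(Y)$. On an insertion $F$ their values are constant multiples of the $S_u(F)$.
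\end{proof}

\begin{lem}\label{simple}
Assume \eqref{dense}. Let $W\neq0$ be a shift-invariant subspace of the span of polynomial insertions in $\mathcal H_{\C(a)}$. Then $\dim W=N$.
\end{lem}

\begin{proof}
By Lemma \ref{derham}, the annihilator of $S(W)$ in $V\otimes\LL$ has codimension $\dim W$. It is shift-invariant, so its reduced echelon basis has periodic entries. These entries are constant by Lemma \ref{carl}(ii). By Lemma \ref{action}, this basis spans a proper $H$-invariant subspace of $V$. That subspace is zero by \eqref{dense}.
\end{proof}

\subsection{Proof of Theorem \ref{modp}}
Suppose that the theorem fails for some $d$. For every $M$ we get a prime $p>M$ with more than $M$ bad values of $c$. Choose one bad value for each $M$, in such a way that any fixed nonzero integer polynomial vanishes at only finitely many of the chosen values.

Pass to an ultraproduct $K$ of the fields $\F_p$. It has characteristic zero and contains an element $c$ transcendental over $\Q$. The corners of the cubes give a point $a^0\in K^r$, and the integrals give a nowhere vanishing function $S_\infty$ on $a^0+\Z_{\geq0}^r$. Since $d$ is fixed, there are rational functions $R_n\in K(a)$, $n\in\Z_{\geq0}^r$, with
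\[
S_\infty(a+n)=R_n(a)\,S_\infty(a)
\]
on this Zariski dense set.

Write $t^n=\prod_i(t^{(i)})^{n_i}$, and consider a relation $\sum_nQ_n(h,a)\,t^n=0$ in $\mathcal H_{\Q(h,a)}$. Clear denominators, reduce modulo $p$, and multiply by $\Phi_p$. The left-hand side becomes a sum of partial derivatives of rational functions. Expand them in iterated Laurent series. The coefficient of $\prod_jt_j^{m_jp-1}$ in a partial derivative is zero. Hence $\sum_nQ_n(c,a)R_n(a)=0$.

Embed the field generated by $c$ and the coefficients of the $R_n$ into $\C$, sending $c$ to a transcendental number $h$ for which \eqref{dense} holds. Let $W\subset\mathcal H_{\C(a)}$ be the span of the $t^n$. We have shown that $t^n\mapsto R_n$ defines a nonzero $\C(a)$-linear function on $W$. It commutes with each shift up to a rational factor, so its kernel is a shift-invariant hyperplane. By Lemma \ref{simple}, $\dim W=N$ and the kernel has dimension $0$ or $N$. This is impossible for $N\geq2$.\qed

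\begin{thebibliography}{MTL}
\small

\bibitem[AK]{AK} K.\,Aomoto, M.\,Kita, {\it Theory of hypergeometric functions}, Springer, 2011.

\bibitem[BKK]{BKK} P.\,Baumann, J.\,Kamnitzer, A.\,Knutson, {\it The Mirkovi\'c--Vilonen basis and Duistermaat--Heckman measures}, Acta Math. 227 (2021).

\bibitem[BZ]{BZ} A.\,Berenstein, A.\,Zelevinsky, {\it When is the multiplicity of a weight equal to $1$?}, Funct. Anal. Appl. 24 (1990).

\bibitem[CDO]{CDO} D.\,Cohen, A.\,Dimca, P.\,Orlik, {\it Nonresonance conditions for arrangements}, Ann. Inst. Fourier 53 (2003).

\bibitem[E]{E} P.\,Etingof, {\it Galois groups and connection matrices of $q$-difference equations}, Electron. Res. Announc. AMS 1 (1995).

\bibitem[EV]{EV} P.\,Etingof, A.\,Varchenko, {\it Dynamical Weyl groups and applications}, Adv. Math. 167 (2002).

\bibitem[FFR]{FFR} B.\,Feigin, E.\,Frenkel, L.\,Rybnikov, {\it Opers with irregular singularity and spectra of the shift of argument subalgebra}, Duke Math. J. 155 (2010), arXiv:0712.1183.

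\bibitem[FFT]{FFT} B.\,Feigin, E.\,Frenkel, V.\,Toledano Laredo, {\it Gaudin models with irregular singularities}, Adv. Math. 223 (2010).

\bibitem[Fe]{Fe} G.\,Felder, {\it BRST approach to minimal models}, Nuclear Phys. B 317 (1989).

\bibitem[FW]{FW} P.\,Forrester, S.\,O.\,Warnaar, {\it The importance of the Selberg integral}, Bull. AMS 45 (2008).

\bibitem[Ka]{Ka} S.\,Kato, {\it Spherical functions and a $q$-analogue of Kostant's weight multiplicity formula}, Invent. Math. 66 (1982).

\bibitem[L1]{L1} G.\,Lusztig, {\it Singularities, character formulas, and a $q$-analog of weight multiplicities}, Ast\'erisque 101--102 (1983).

\bibitem[L2]{L2} G.\,Lusztig, {\it Introduction to quantum groups}, Birkh\"auser, 1993.

\bibitem[MTL]{MTL} J.\,Millson, V.\,Toledano Laredo, {\it Casimir operators and monodromy representations of generalised braid groups}, Transform. Groups 10 (2005), arXiv:math/0305062.

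\bibitem[MT]{MT} K.\,Mimachi, T.\,Takamuki, {\it A generalization of the beta integral arising from the Knizhnik--Zamolodchikov equation for the vector representations of types $B_n$, $C_n$ and $D_n$}, Kyushu J. Math. 59 (2005).

\bibitem[MV]{MV} E.\,Mukhin, A.\,Varchenko, {\it Remarks on critical points of phase functions and norms of Bethe vectors}, Adv. Stud. Pure Math. 27 (2000), arXiv:math/9810087.

\bibitem[PS]{PS} M.\,van der Put, M.\,Singer, {\it Galois theory of difference equations}, Lecture Notes in Math. 1666, Springer, 1997.

\bibitem[RV1]{RV1} R.\,Rim\'anyi, A.\,Varchenko, {\it The $\F_p$-Selberg integral}, arXiv preprint, 2020.

\bibitem[RV2]{RV2} R.\,Rim\'anyi, A.\,Varchenko, {\it The $\F_p$-Selberg integral of type $A_n$}, Lett. Math. Phys. 111 (2021).

\bibitem[Ry]{Ry} L.\,Rybnikov, {\it The argument shift method and the Gaudin model}, Funct. Anal. Appl. 40 (2006).

\bibitem[SV1]{SV1} V.\,Schechtman, A.\,Varchenko, {\it Arrangements of hyperplanes and Lie algebra homology}, Invent. Math. 106 (1991).

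\bibitem[SV2]{SV2} V.\,Schechtman, A.\,Varchenko, {\it Solutions of KZ differential equations modulo $p$}, Ramanujan J. 48 (2019).

\bibitem[Se]{Se} A.\,Selberg, {\it Bemerkninger om et multipelt integral}, Norsk Mat. Tidsskr. 26 (1944).

\bibitem[TV1]{TV1} V.\,Tarasov, A.\,Varchenko, {\it Difference equations compatible with trigonometric KZ differential equations}, IMRN (2000).

\bibitem[TV2]{TV2} V.\,Tarasov, A.\,Varchenko, {\it Selberg-type integrals associated with $\mathfrak{sl}_3$}, Lett. Math. Phys. 65 (2003).

\bibitem[Ti]{Ti} E.\,C.\,Titchmarsh, {\it The theory of functions}, 2nd ed., Oxford, 1939.

\bibitem[V]{V} A.\,Varchenko, {\it Multidimensional hypergeometric functions and representation theory of Lie algebras and quantum groups}, World Scientific, 1995.

\bibitem[Wa]{Wa} S.\,O.\,Warnaar, {\it A Selberg integral for the Lie algebra $A_n$}, Acta Math. 203 (2009).

\bibitem[Wi]{Wi} J.\,Wimp, {\it Irreducible recurrences and representation theorems for ${}_3F_2(1)$}, Comput. Math. Appl. 9 (1983), 669--678.

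\end{thebibliography}

\end{document}
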